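\documentclass[11pt, a4paper, twoside, leqno]{amsart}
\usepackage[centering, totalwidth = 390pt, totalheight = 580pt]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate, microtype}
\usepackage[colorlinks]{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\Eb}{\bar{\mathcal E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\abs}[1]{{\left|{#1}\right|}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[subsection]{Definition}
\newtheorem{Ex}[subsection]{Example}
\newtheorem{Rk}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\leftmargini=2em
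\title{Topological = total, by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Garner showed that a faithful functor $\E \to \B$ is topological
  exactly when it is total as a category enriched in the free
  quantaloid on $\B$. We give a simpler proof, in which the converse
  implication comes from symmetry. Final liftings provide a left
  adjoint to the Yoneda embedding, and such an adjoint provides
  initial liftings; the same two steps, applied to the opposite
  functor, close the cycle. The argument starts from the definitions,
  avoids the generated sieves on which the earlier proofs rest, and
  yields the topological duality theorem at no further cost.
\end{abstract}

\maketitle

\section{Introduction}

Most constructions of spaces are made in two stages. One first finds
the right set, and then gives it the finest topology making certain
incoming maps continuous, or the coarsest making certain outgoing maps
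continuous. Categorical topology isolates the second stage in the
notion of a \emph{topological functor} $p \colon \E \to \B$: a faithful
functor along which every family of maps $px_i \to z$ has a \emph{final
lifting}. Over $\B = 1$, final liftings are joins in a preorder, and
their duals, the \emph{initial liftings}, are meets.

Garner~\cite[Theorem~5.2]{Garner} turned this analogy with order theory
into a theorem. A faithful functor into $\B$ can be read as a category
enriched in the free quantaloid $\Q_\B$ of Rosenthal~\cite{Rosenthal},
and the functor is topological precisely when the enriched category is
\emph{total} in the sense of Street and Walters~\cite{StreetWalters},
meaning that its Yoneda embedding has a left adjoint.

We know of two proofs, Garner's own and that of Shen and
Tholen~\cite[Section~3]{ShenTholen}, and they follow the same route. A
left adjoint to the Yoneda embedding is defined only on presheaves,
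which here are \emph{sieves}: families closed under precomposition with
the morphisms of $\E$. So both proofs replace an arbitrary family by the
sieve it generates, and check that the two have the same final liftings.
Both then use the objectwise description of adjoints to pass back and
forth between final liftings of sieves and a left adjoint. That final
liftings exist just when initial ones do, the \emph{topological duality
theorem}, is a separate matter, which each paper takes up later, after
introducing weighted colimits and an adjoint functor theorem.

The aim of this note is to show that there is no need to recover final
liftings from the adjoint. It is easier to recover initial ones, because
the definition of an initial lifting already contains a sieve, and asks
exactly that this sieve be representable. We therefore prove only that
\[
  \text{final liftings} \ \Longrightarrow\ \text{totality}
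  \ \Longrightarrow\ \text{initial liftings}.
\]
These implications hold for every faithful functor, so they hold for
$p^\op$, and there they lead from initial liftings along $p$ back to
final ones. Thus the generated sieve, its two-way comparison with the
original family, and the return from adjoints to final liftings are
together replaced by one pair of inclusions. The earlier proofs are
themselves short, so the saving is in steps rather than pages; but the
same few lines now prove the duality theorem as well. We use no result
from the literature, not even the $2$-equivalence between faithful
functors and $\Q_\B$-categories of~\cite[Proposition~3.5]{Garner}.

The ingredients are old, and only their arrangement into a proof of
Garner's theorem is offered as new. The category of sieves is one of
Herrlich's completions~\cite{Herrlich}. The sieve we attach to a family
of outgoing maps generalises the set of lower bounds of a subset; it is
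the one used in the classical proof of the duality
theorem~\cite[Theorem~21.9]{AHS}, and reappears in the Isbell adjunction
of~\cite[Section~6]{Garner}. Our calculation with it is an instance of
the familiar closure of concretely reflective subcategories under
initial liftings~\cite[Section~21]{AHS}, and corresponds to Stubbe's
expression of enriched limits as
colimits~\cite[Proposition~5.8]{Stubbe}.

\section{Topological functors}

We adopt the size conventions of~\cite{Garner}, and assume the axiom of
choice. Smallness refers to a fixed Grothendieck universe. Hom-sets are
small, while sets of objects and index sets of families may be large. No
condition is placed on the fibres of our functors.

Let $p \colon \E \to \B$ be faithful. For $x, y \in \E$ we write
\[
  \Eb(x,y) \subseteq \B(px,py)
\]
for the image of $\E(x,y)$ under $p$. These sets contain the identities
and are closed under composition.

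\begin{Defn}
  A \emph{final lifting} of a family $(g_i \colon px_i \to z)_{i \in I}$
  is an object $c \in \E$ with $pc = z$ such that, for all $e \in \E$
  and $\theta \colon z \to pe$,
  \begin{equation}\label{eq:final}
    \theta \in \Eb(c,e) \iff
    \theta g_i \in \Eb(x_i,e) \text{ for all } i \in I.
  \end{equation}
  An \emph{initial lifting} of a family
  $(h_j \colon z \to pe_j)_{j \in J}$ is an object $c \in \E$ with
  $pc = z$ such that, for all $x \in \E$ and $f \colon px \to z$,
  \begin{equation}\label{eq:initial}
    f \in \Eb(x,c) \iff
    h_j f \in \Eb(x,e_j) \text{ for all } j \in J.
  \end{equation}
  We call $p$ \emph{topological} when every family $(g_i)$ has a final
  lifting.
\end{Defn}

\begin{Rk}\label{rk:op}
  The functor $p^\op \colon \E^\op \to \B^\op$ is again faithful, and
  passing to it interchanges~\eqref{eq:final} and~\eqref{eq:initial}. So
  the initial liftings along either of $p$ and $p^\op$ are, by
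  definition, the final liftings along the other.
\end{Rk}

\section{Faithful functors and free quantaloids}

This section and the next only recall the definitions needed to state
the theorem; for the general theory see~\cite{Stubbe}. A
\emph{quantaloid} $\Q$ is a category whose hom-sets are complete
lattices, with composition preserving joins on either side. Given
$u \colon A \to B$ and $w \colon A \to C$ in $\Q$, we write $[u,w]$ for
the largest $v \colon B \to C$ with $v \circ u \leqslant w$.

\begin{Defn}
  A \emph{$\Q$-category} $\C$ consists of a set of objects $x$, each
  with an \emph{extent} $\abs x \in \Q$, and arrows
  $\C(x,y) \colon \abs x \to \abs y$ satisfying
  \[
    1_{\abs x} \leqslant \C(x,x) \qquad \text{and} \qquad
    \C(y,w) \circ \C(x,y) \leqslant \C(x,w).
  \]
  A \emph{$\Q$-functor} $F \colon \C \to \D$ is a function on objects
  which preserves extents and satisfies $\C(x,y) \leqslant \D(Fx,Fy)$.
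  We write $F \leqslant F'$ if $1_{\abs x} \leqslant \D(Fx,F'x)$ for
  every $x$, and say that $F$ is \emph{left adjoint} to
  $G \colon \D \to \C$ if $1_\C \leqslant GF$ and $FG \leqslant 1_\D$.
\end{Defn}

\begin{Ex}
  The \emph{free quantaloid} $\Q_\B$ has the objects of $\B$, and its
  arrows $A \to B$ are the subsets of $\B(A,B)$. They are ordered by
  inclusion and composed elementwise, with identities $\{1_A\}$. Meets
  are intersections, and
  \[
    [U,W] = \{v \mid vu \in W \text{ for all } u \in U\}.
  \]
  For a faithful $p \colon \E \to \B$, the sets $\Eb(x,y)$ are the homs
  of a $\Q_\B$-category $\Eb$, with the objects of $\E$ and with extents
  $\abs x = px$.
\end{Ex}

\section{Totality}

\begin{Defn}
  A \emph{presheaf} $\phi$ on a $\Q$-category $\C$ consists of an extent
  $\abs \phi \in \Q$ and arrows $\phi(x) \colon \abs x \to \abs \phi$
  with $\phi(y) \circ \C(x,y) \leqslant \phi(x)$. The presheaves form a
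  $\Q$-category $\P\C$ with homs
  \[
    \P\C(\phi,\psi) = \textstyle\bigwedge_{x \in \C} [\phi(x),\psi(x)].
  \]
  The \emph{Yoneda embedding} $Y \colon \C \to \P\C$ is given by
  $\abs{Ye} = \abs e$ and $(Ye)(x) = \C(x,e)$. We call $\C$
  \emph{total} if $Y$ has a left adjoint.
\end{Defn}

\begin{Ex}\label{ex:sieves}
  A presheaf on $\Eb$ of extent $z$ is a \emph{$p$-sieve on $z$}: a
  family of subsets $\phi(x) \subseteq \B(px,z)$ such that
  $fk \in \phi(x)$ whenever $f \in \phi(y)$ and $k \in \Eb(x,y)$. For
  $p$-sieves $\phi$ on $z$ and $\psi$ on $w$, we have
  \[
    \P\Eb(\phi,\psi) =
    \{\theta \colon z \to w \mid \theta\phi \subseteq \psi\},
  \]
  where $\theta\phi \subseteq \psi$ means that $\theta f \in \psi(x)$
  for all $x$ and all $f \in \phi(x)$. When $\theta$ is an identity we
  write $\phi \subseteq \psi$.
\end{Ex}

\section{Topological = total}

Fix a faithful functor $p \colon \E \to \B$. The $p$-sieves and the sets
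$\P\Eb(\phi,\psi)$ are the objects and hom-sets of an ordinary category
$\P\E$, with composition taken from $\B$ and with the evident faithful
functor $\P p \colon \P\E \to \B$. Sending $e$ to $Ye$ and $k$ to $pk$
defines a functor $Y \colon \E \to \P\E$ over $\B$.

A \emph{left adjoint over $\B$} to this functor is a left adjoint in the
strict slice $2$-category $\mathbf{CAT}/\B$; so it is a left adjoint $L$
with $pL = \P p$ whose unit and counit lie over identities. Written out,
this notion and the enriched one coincide.

\begin{Prop}\label{prop:unfold}
  To give a left adjoint to $Y \colon \Eb \to \P\Eb$, or a left adjoint
  over $\B$ to $Y \colon \E \to \P\E$, is to assign to each $p$-sieve
  $\phi$ an object $L\phi \in \E$ with $pL\phi = \abs\phi$, in such a way
  that:
  \begin{enumerate}[\upshape(a)]
  \item $\theta\phi \subseteq \psi$ implies
    $\theta \in \Eb(L\phi,L\psi)$;
  \item $\phi \subseteq YL\phi$ for every $p$-sieve $\phi$;
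  \item $1_{pe} \in \Eb(LYe,e)$ for every $e \in \E$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  In the enriched case, (a)--(c) are the statements that $L$ is a
  $\Q_\B$-functor, that $1 \leqslant YL$ and that $LY \leqslant 1$. In
  the ordinary case, they state that the values of $L$ on morphisms, the
  unit components and the counit components exist over the prescribed
  maps of $\B$. Functoriality, naturality and the triangle identities
  then equate parallel morphisms having the same image in $\B$, and so
  hold because $p$ and $\P p$ are faithful.
\end{proof}

We can now prove the theorem. Conditions (i)--(iv) are Garner's, a sieve
in (ii) being regarded as the family of all its members. Condition (v)
is added for the sake of the proof.

\begin{Thm}\label{thm:main}
  For a faithful functor $p \colon \E \to \B$, the following are
  equivalent:
  \begin{enumerate}[\upshape(i)]
  \item $p$ is topological;
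  \item every $p$-sieve has a final lifting;
  \item $Y \colon \E \to \P\E$ has a left adjoint over $\B$;
  \item the $\Q_\B$-category $\Eb$ is total;
  \item every family $(h_j \colon z \to pe_j)_{j \in J}$ has an initial
    lifting.
  \end{enumerate}
\end{Thm}

\begin{proof}
  Condition (ii) is a special case of (i), and (iii) and (iv) both
  assert the existence of an $L$ as in Proposition~\ref{prop:unfold}.

  (ii) $\Rightarrow$ (iii). Choose a final lifting $L\phi$ of each sieve
  $\phi$, so that~\eqref{eq:final} reads
  \[
    \theta \in \Eb(L\phi,e) \iff \theta\phi \subseteq Ye.
  \]
  Taking $\theta = 1$ gives (b) when $e = L\phi$, and (c) when
  $\phi = Ye$. If $\theta\phi \subseteq \psi$, then
  $\theta\phi \subseteq YL\psi$ by (b), and taking $e = L\psi$ gives
  (a).

  (iv) $\Rightarrow$ (v). Let $\phi(x)$ be the set of those
  $f \colon px \to z$ which satisfy the right-hand side
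  of~\eqref{eq:initial}. Then $\phi$ is a sieve, as the sets
  $\Eb(x,y)$ are closed under composition, and~\eqref{eq:initial} says
  that $Yc = \phi$. We take $c = L\phi$. By definition
  $h_j\phi \subseteq Ye_j$, so (a) and (c) give
  \[
    h_j \in \Eb(L\phi,LYe_j) \subseteq \Eb(L\phi,e_j)
    \qquad \text{for all } j \in J.
  \]
  Composing with these maps shows that $YL\phi \subseteq \phi$, and the
  reverse inclusion is (b).

  (v) $\Rightarrow$ (i). We have now shown that (i) implies (v) for
  every faithful functor. For $p^\op$ this is the required implication,
  by Remark~\ref{rk:op}.
\end{proof}

\section{Duality}

The duality theorem was not assumed above, and it has been proved along
the way. To state its enriched form, call a $\Q$-category $\C$
\emph{cototal} if the $\Q^\op$-category $\C^\op$, with homs
$\C^\op(x,y) = \C(y,x)$, is total.

\begin{Cor}
  A faithful functor $p \colon \E \to \B$ is topological if and only if
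  $p^\op$ is; and $\Eb$ is total if and only if it is cototal.
\end{Cor}

\begin{proof}
  The first claim is the equivalence of (i) and (v). The second follows
  by applying the equivalence of (i) and (iv) to $p$ and to $p^\op$,
  since $(\Q_\B)^\op = \Q_{\B^\op}$ and $\Eb^\op$ is the enriched
  category associated with $p^\op$.
\end{proof}

\begin{Rk}
  The corollary is known: for the history of its first half
  see~\cite[Section~4]{ShenTholen}, and for the second half over an
  arbitrary quantaloid see~\cite[Proposition~5.10]{Stubbe}
  and~\cite[Theorem~6.6]{Garner}.
\end{Rk}

\end{document}
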